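# Lower bounds for the critical CR GJMS operator by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Takeuchi's Gårding inequality for the critical CR GJMS operator $P$ and of his theorem that the CR Paneitz operator is bounded below. The idea is to test $Pu$ against $\Delta_b^n u$ instead of $u$. The leading terms then become a sum of squares, and a heat flow removes the extra factor $\Delta_b^n$. In dimension three this gives the explicit bound $P\ge-\frac14\max|A_{11}|^2$ in terms of the torsion, and the constant $\frac14$ is optimal.

## 1. Introduction

Let $(M,T^{1,0}M,\theta)$ be a closed, strictly pseudoconvex pseudo-Hermitian manifold of dimension $2n+1\ge3$. Let $\Box=\bar\partial_b^*\bar\partial_b$ be the Kohn Laplacian on functions, $\bar\Box$ its complex conjugate, and $\Delta=\Box+\bar\Box$ the sub-Laplacian. Write $(\cdot,\cdot)$ for the inner product of $L^2=L^2(M,\theta\wedge(d\theta)^n)$. The Heisenberg Sobolev space $W^s$, $s\in\mathbb R$, has inner product
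$$(u,v)_s=\big((1+\Delta)^{s/2}u,(1+\Delta)^{s/2}v\big)$$
and norm $\|\cdot\|_s$.

Let $P$ be the critical CR GJMS operator of Gover and Graham [GG], with its maximal domain
$$\operatorname{Dom}P=\{u\in L^2: Pu\in L^2\}.$$
For $n=1$ it is the CR Paneitz operator.

**Theorem A.** *Suppose that $M$ is embeddable. There are constants $\varepsilon,C>0$ such that*
$$(Pu,u)\ge\varepsilon\|u\|_{n+1}^2-C\|u\|_0^2\qquad\text{for all }u\in\operatorname{Dom}P\cap(\operatorname{Ker}P)^\perp .$$
*Moreover, $P$ is self-adjoint and bounded below.*

**Theorem B.** *Suppose that $n=1$, with no embeddability assumption. Let $a=\max_M|A_{11}|$, where $A_{11}$ is the Tanaka–Webster torsion in a coframe with $d\theta=i\theta^1\wedge\theta^{\bar1}$. Then $P$ is self-adjoint and*
$$\operatorname{Spec}P\subset[-a^2/4,\infty).$$
*The constant $1/4$ cannot be replaced by a smaller universal constant.*

### Previous results

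Ponge [Po, Proposition 5.4.12] proved that the subcritical CR GJMS operators are bounded below. For embeddable $M$, self-adjointness and closed range of $P$ are due to Hsiao [Hs] for $n=1$ and to Takeuchi [T2] in general.

In dimension three, Takeuchi proved that $P\ge0$ when $M$ is embeddable [T1]. He also proved that $P$ is always self-adjoint, and that it has infinitely many negative eigenvalues on the Rossi sphere [T3]. He asked whether it is always bounded below [T4, Problem 4.3].

The best previous lower bounds are the two main theorems of Takeuchi [T5]: Theorem A, and Theorem B with an unspecified constant in place of $a^2/4$. His proof, the only one I know of, has three stages.

1. It modifies $P$ by a projection to obtain an operator with invertible Heisenberg symbol. This uses the results of [T2, T3] that certain spectral projections and partial inverses of $P$ are Heisenberg pseudodifferential operators.
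2. It constructs a square root of the model operator on the Heisenberg group. This uses a joint functional calculus, the Schwartz multiplier theorem of Astengo, Di Blasio and Ricci, and dyadic kernel estimates.
3. It transfers the square root to $M$ and quantizes it.

### What is new

The proofs below need none of these three stages. To leading order, $P$ is a polynomial with nonnegative coefficients in the nonnegative operators $\Box$ and $\bar\Box$, which commute to leading order. For $\Delta^nP$ this polynomial has *odd* degree, so each monomial can be reordered as $X^*\Box X$ or $X^*\bar\Box X$. A monotonicity argument then passes from $\Delta^nP$ to $P$. The explicit bound in Theorem B and its optimality are also new, to my knowledge.

No analytic theorem about $P$ is assumed, not even self-adjointness. The analytic inputs are classical Sobolev mapping properties, stated in Section 2. Their standard proofs use singular integrals or the Heisenberg calculus, and all of them also underlie [T5]. Theorem B needs only those that concern the sub-Laplacian.

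## 2. Standard facts

We say that an operator *has order $k$* if it maps $W^{s+k}$ boundedly to $W^s$ for every real $s$. Orders add under composition. The letter $C$ denotes positive constants that may change from line to line.

By the spectral theorem, $W^{-s}$ is dual to $W^s$ under $(\cdot,\cdot)$, so
$$|(Bu,v)|\le C\|u\|_{k/2}\|v\|_{k/2}\qquad\text{if $B$ has order $k$.}\tag{1}$$
The spectral theorem also gives
$$\|u\|_r^2\le\delta\|u\|_s^2+C_\delta\|u\|_0^2\qquad(0\le r<s,\ \delta>0).\tag{2}$$

Let $T$ be the Reeb field. It preserves the volume form, so $T^*=-T$. Also $\Box-\bar\Box=inT$ by [Le, Theorem 2.3]. Put
$$L_j=\frac jn\,\Box+\frac{n-j}{n}\,\bar\Box=\frac12\big(\Delta+i(2j-n)T\big),\qquad 0\le j\le n.$$
We use the following known facts.

**(F1) The operator $P$.** It is a real, formally self-adjoint differential operator [GG, Proposition 5.1]. It annihilates CR pluriharmonic functions [Hi, §3.2], and hence smooth CR functions. The difference $P-L_0L_1\cdots L_n$ has order $2n+1$ [Po, Proposition 3.5.7].

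**(F2) The sub-Laplacian** ([FS], [Po, §5.5]). The space $L^2$ has an orthonormal basis of smooth eigenfunctions of $\Delta$, with eigenvalues tending to infinity. The kernel of $\Delta$ consists of the locally constant functions, and $\bigcap_sW^s=C^\infty(M)$. Multiplication by a smooth function has order $0$, and a vector field tangent to $\ker\theta$ has order $1$.

**(F3) The Folland–Stein operators** ([FS], [Po, proof of Proposition 3.5.7]). For $0<j<n$ there is an operator $E_j$ of order $-2$ such that $E_jL_j-I$ has order $-1$.

**(F4) The Kohn Laplacian** ([BG, §§24–25], with [Po, Proposition 5.5.8]). Suppose that $M$ is embeddable. The orthogonal projection $S$ onto the $L^2$ CR functions has order $0$, and the partial inverse $N$ of $\Box$ has order $-2$. They satisfy
$$N\Box=\Box N=I-S,\qquad S\Box=0.$$
The conjugate operators $\bar N,\bar S$ have the same properties with respect to $\bar\Box$.

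Facts (F3) and (F4) are also recalled at the start of [T2, §5]. We use them only in Lemma 3.

Finally, let $\mathcal D^k$ be the space of differential operators that are locally sums, with smooth coefficients, of products of at most $k$ vector fields tangent to $\ker\theta$. By (F2), its elements have order $k$. The Reeb flow preserves $\ker\theta$, so the Leibniz rule gives
$$[T,\mathcal D^k]\subset\mathcal D^k,\qquad\text{and in particular}\qquad[\Box,\bar\Box]=in[T,\bar\Box]\in\mathcal D^2.\tag{3}$$
Thus *reordering a product of $d$ factors, each a linear combination of $\Box$ and $\bar\Box$, changes it by an operator of order $2d-2$.*

## 3. Testing against $\Delta^nu$

Embeddability is not needed in this section. The first lemma is Lyapunov's classical argument from the stability theory of linear differential equations.

**Lemma 1.** *Let $c,s\ge0$. Suppose that*
$$\operatorname{Re}(Pu,\Delta^nu)\ge-c\,(u,\Delta^nu)_s$$
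*for all smooth $u\perp\operatorname{Ker}\Delta$. Then $(Pu,u)\ge-c\|u\|_s^2$ for all smooth $u$.*

*Proof.* Put $Q=P+c(1+\Delta)^s$. First let $u$ be a finite sum of eigenfunctions of $\Delta$ with positive eigenvalues, and let $u_t=e^{-t\Delta^n}u$. By hypothesis,
$$\frac d{dt}(Qu_t,u_t)=-2\operatorname{Re}(Qu_t,\Delta^nu_t)\le0 .$$
As $t\to\infty$, $u_t$ tends to $0$ inside a finite-dimensional space of smooth functions. Hence $(Qu,u)\ge0$.

Adding a locally constant function to $u$ does not change $(Pu,u)$ and does not decrease $\|u\|_s$. So $(Qu,u)\ge0$ for all finite sums of eigenfunctions. These are dense in every $W^r$, and the lemma follows. ∎

**Lemma 2.** *There is $c\ge0$ such that $(Pu,u)\ge-c\|u\|_{n+1/2}^2$ for all $u\in W^{n+1}$.*

*Proof.* By (1) and density, it suffices to consider smooth $u$. The operators $\Delta$ and $L_j$ are combinations of $\Box$ and $\bar\Box$ with nonnegative coefficients. By (F1) and (3),
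$$\Delta^nP=\sum_{k+l=2n+1}c_{kl}\,\Box^k\bar\Box^{\,l}+(\text{order }4n+1),\qquad c_{kl}\ge0 .$$
In each term exactly one of $k,l$ is odd. With $X=\Box^{\lfloor k/2\rfloor}\bar\Box^{\lfloor l/2\rfloor}$, the monomial $\Box^k\bar\Box^{\,l}$ is therefore a reordering of $X^*\Box X$ or of $X^*\bar\Box X$. Both operators are nonnegative.

Thus $\Delta^nP$ is a nonnegative operator plus an operator of order $4n+1$. By (1),
$$\operatorname{Re}(Pu,\Delta^nu)\ge-C\|u\|_{2n+1/2}^2 .$$
Let $\lambda_1$ be the least positive eigenvalue of $\Delta$. For $u\perp\operatorname{Ker}\Delta$,
$$\|u\|_{2n+1/2}^2=(u,(1+\Delta)^nu)_{n+1/2}\le(1+\lambda_1^{-1})^n\,(u,\Delta^nu)_{n+1/2}.$$
Now apply Lemma 1 with $s=n+\frac12$. ∎

## 4. Proof of Theorem A

Assume that $M$ is embeddable, and put $m=n+1$. The next lemma inverts the factors of $P$ one at a time. This idea is the first step of the parametrix construction in [T2, §5]; here we carry it out using only (3) to control the errors.

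**Lemma 3.** *There are operators $G$ of order $-2m$ and $R$ of order $-1$ such that*
$$u=GPu+Ru\qquad\text{for all }u\in L^2\text{ with }u\perp\operatorname{Ker}P .$$

*Proof.* The projection $S$ maps smooth functions to smooth CR functions, which $P$ annihilates. By continuity $PS=0$ on $L^2$, and by conjugation $P\bar S=0$. So $u\perp\operatorname{Ker}P$ implies $Su=\bar Su=0$, that is,
$$u=\Box Nu=\bar N\bar\Box u .$$
Since $S\Box=0$, we have $S\bar\Box u=S\bar\Box\Box Nu=S[\bar\Box,\Box]Nu$. Therefore
$$\bar NN\,\Box\bar\Box u=\bar N(I-S)\bar\Box u=u-\bar NS[\bar\Box,\Box]Nu.\tag{4}$$
By (3), the operator $\bar NS[\bar\Box,\Box]N$ has order $-2$.

Put $G=\bar NNE_{n-1}\cdots E_1$, with no factors $E_j$ when $n=1$. By (F1) and (3), the difference $P-L_1\cdots L_{n-1}\Box\bar\Box$ has order $2m-1$. Hence $GP-\bar NN\Box\bar\Box$ has order $-1$, by (F3). Together with (4), this proves the lemma. ∎

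**The inequality.** Let $u\in\operatorname{Dom}P\cap(\operatorname{Ker}P)^\perp$. Then $GPu\in W^{2m}$, and $R$ gains one derivative. Repeated use of Lemma 3 gives $u\in W^1$, then $u\in W^2$, and finally $u\in W^{2m}$. The lemma also gives
$$\|u\|_m\le C\big(\|Pu\|_{-m}+\|u\|_{m-1}\big).\tag{5}$$

By Lemma 2 and (1),
$$q(v,w)=(Pv,w)+c\,(v,w)_{m-1/2}$$
is a bounded nonnegative Hermitian form on $W^m$. The Cauchy–Schwarz inequality for $q$ shows that, for every $w\in W^m$,
$$|(Pu,w)|\le q(u,u)^{1/2}q(w,w)^{1/2}+c\,|(u,w)_{m-1/2}|\le C\big(q(u,u)^{1/2}+\|u\|_{m-1/2}\big)\|w\|_m .$$
By duality,
$$\|Pu\|_{-m}\le C\big(q(u,u)^{1/2}+\|u\|_{m-1/2}\big).$$
Insert this in (5) and square. We obtain constants $C_1,C_2>0$, independent of $u$, such that
$$\|u\|_m^2\le C_1(Pu,u)+C_2\|u\|_{m-1/2}^2 .$$
By (2), the last term is at most $\frac12\|u\|_m^2+C\|u\|_0^2$. This proves the inequality with $\varepsilon=1/(2C_1)$.

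**Self-adjointness and the lower bound.** The space $\operatorname{Ker}P$ is closed in $L^2$. Let $v,v'\in\operatorname{Dom}P$, and let $u,u'$ be their components orthogonal to $\operatorname{Ker}P$. We have shown that $u,u'\in W^{2m}$. Approximating them in $W^{2m}$ by smooth functions shows that $Pu,Pu'\perp\operatorname{Ker}P$ and that
$$(Pv,v')=(Pu,u')=(u,Pu')=(v,Pv').$$
Thus $P\subset P^*$. Conversely, $P^*\subset(P|_{C^\infty})^*=P$ by the definition of the maximal domain. So $P$ is self-adjoint. Finally,
$$(Pv,v)=(Pu,u)\ge-C\|u\|_0^2\ge-C\|v\|_0^2 .$$
This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

Let $n=1$. Use a local coframe with
$$d\theta=i\theta^1\wedge\theta^{\bar1},\qquad d\theta^1=\theta^1\wedge\omega+\overline{A_{11}}\;\theta\wedge\theta^{\bar1},\qquad\omega+\bar\omega=0.$$
Subscripts denote Tanaka–Webster covariant derivatives. Then $\Box u=-u_{\bar11}$ and $\bar\Box u=-u_{1\bar1}$. The CR Paneitz operator is given by the standard formula
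$$Pu=\bar\Box\Box u+i(A_{11}u_{\bar1})_{,\bar1};\tag{6}$$
see [GG], or [T3, §2] for this normalization. In particular, $P\in\mathcal D^4$.

### The lower bound

For smooth $u$, one integration by parts in (6) gives
$$(Pu,\Box u)=\int_M\big((\Box u)_1-iA_{11}u_{\bar1}\big)\,\overline{(\Box u)_1}\;\theta\wedge d\theta .$$
Since $x^2-axy\ge-a^2y^2/4$ for real $x,y$,
$$\operatorname{Re}(Pu,\Box u)\ge-\frac{a^2}4\int_M|u_{\bar1}|^2\,\theta\wedge d\theta=-\frac{a^2}4\,(u,\Box u).$$
Because $P$ is real, applying this to $\bar u$ gives the same inequality with $\bar\Box$ in place of $\Box$. Adding the two yields
$$\operatorname{Re}(Pu,\Delta u)\ge-\frac{a^2}4\,(u,\Delta u).$$
Lemma 1 with $s=0$ now gives
$$(Pu,u)\ge-\frac{a^2}4\|u\|_0^2\qquad\text{for all }u\in C^\infty(M).\tag{7}$$

### Passage to the maximal domain

It suffices to show that $P|_{C^\infty}$ is essentially self-adjoint. Its closure is then its adjoint, which is the maximal operator, and (7) extends to $\operatorname{Dom}P$.

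Essential self-adjointness is [T3, Theorem 1.1], but it also follows quickly from (7). We use an auxiliary positive operator, as in Faris–Lavine [FL] and Okazawa [Ok].

We have $4\bar\Box\Box=(\Delta-iT)(\Delta+iT)$. By (3) and (6),
$$4P-T^2=(1+\Delta)^2+B$$
with $B\in\mathcal D^2$ formally self-adjoint. By (2) and the Kato–Rellich theorem [RS, Theorem X.12], this operator is self-adjoint on $W^4$. By (1) and (2), we can choose $b>0$ so that $K=4P-T^2+b$ satisfies
$$(Kv,v)\ge\tfrac12\|v\|_2^2\qquad(v\in W^4).$$
In particular, $K\colon W^4\to L^2$ is onto.

For smooth $v$, the identity $T^2P+PT^2=2TPT+[T,[T,P]]$ gives
$$\operatorname{Re}(Pv,Kv)=4\|Pv\|_0^2+b(Pv,v)+(PTv,Tv)-\tfrac12\big([T,[T,P]]v,v\big).$$
The two middle terms are at least $-C\|v\|_2^2$, by (7) and because $T$ has order $2$. The same holds for the last term by (1), since $[T,[T,P]]\in\mathcal D^4$ by (3). Hence, for a sufficiently large $\lambda>a^2/4$,
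$$\operatorname{Re}\big((P+\lambda)v,Kv\big)\ge\|v\|_2^2.\tag{8}$$
By density, (8) holds for all $v\in W^4$.

Suppose that $f\in L^2$ is orthogonal to $(P+\lambda)C^\infty$, and hence to $(P+\lambda)W^4$. Write $f=Kv$ with $v\in W^4$. Then (8) gives $v=0$, so $f=0$.

Thus the strictly positive symmetric operator $(P+\lambda)|_{C^\infty}$ has dense range. It is therefore essentially self-adjoint [RS, Theorem X.26]. This proves that $P$ is self-adjoint and that $\operatorname{Spec}P\subset[-a^2/4,\infty)$.

### Optimality

We use tori from the family studied by Ho and Takeuchi [HT]. For an integer $k\ge1$, let $M_k=(\mathbb R/2\pi\mathbb Z)^2\times(\mathbb R/2\pi k\mathbb Z)$, with coordinates $(x,y,\varphi)$. Define a pseudo-Hermitian structure by the coframe
$$\theta=\cos\varphi\,dx+\sin\varphi\,dy,\qquad\theta^1=\tfrac1{\sqrt2}\big(d\varphi-i\sin\varphi\,dx+i\cos\varphi\,dy\big).$$
Then $d\theta=i\theta^1\wedge\theta^{\bar1}$ and $d\theta^1=\frac i2\,\theta\wedge(\theta^1+\theta^{\bar1})$. Hence $\omega=-\frac i2\theta$, $A_{11}=-\frac i2$ and $a=\frac12$.

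For $u=u(\varphi)$ we have $u_1=u_{\bar1}=u'/\sqrt2$, and (6) becomes
$$Pu=\tfrac14(u''''+u'').$$
For $\xi\in k^{-1}\mathbb Z$, the function $e^{i\xi\varphi}$ is therefore an eigenfunction with eigenvalue
$$\tfrac14(\xi^4-\xi^2)=-\frac{a^2}4+\frac14\Big(\xi^2-\frac12\Big)^2 .$$
As $k\to\infty$ we can choose $\xi\to1/\sqrt2$, and these eigenvalues tend to $-a^2/4$. This completes the proof of Theorem B. ∎
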